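# Destruction of Critical Spin Fluctuations by Doping: Analytic Solution of the Sum-Rule Theory of the 2D Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the two-particle self-consistent equations of the doped 2D Hubbard model analytically in the low temperature limit, for every interaction $U$. The key step is a proof of the position and height of the global maximum of the square-lattice Lindhard function. It gives the exact boundary of the region of critical spin fluctuations. This boundary lies below 50% doping even for $U=\infty$, and approaches the doping $(32/\pi\sqrt U)\exp(-2\pi/\sqrt U)$ at weak coupling. On the boundary the exponents are $\gamma=\nu=1$ and $z=3/2$, with logarithmic corrections and amplitudes that we determine. Beyond it, the particle-hole scattering rate has the form $\omega^2\ln(1/\omega)$ with an explicit coefficient.

---

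Doping turns the antiferromagnetic parent compounds of the cuprates into metals and superconductors. Since Anderson's proposal [1], the 2D Hubbard model has been the standard setting for studying this evolution with doping $x=1-n$ and temperature $T$. The Mermin-Wagner theorem [2] forbids magnetic order at $T>0$, so a magnetic ground state shows itself through critical spin fluctuations. Quantum Monte Carlo calculations find modulated order up to about $x=1/5$ [3] and relate it to the pseudogap [4]. They do not give the asymptotic laws by which the fluctuations disappear.

The two-particle self-consistent (TPSC) theory of Vilk, Chen and Tremblay [5] respects the Mermin-Wagner theorem by enforcing local sum rules. Kyung added the particle-particle channel [6]. From calculations at $T=0.005$ he concluded that 13% and 20% doping remove the critical fluctuations for $U=4$ and 8, leaving a quadratic scattering rate [7]. Later work located the quantum critical point numerically in TPSC [8] and in TPSC+, a variant with self-energy feedback [9,10]. In TPSC+, Leblanc and Tremblay recently fitted the unconventional exponents $\gamma=0.92$, $\nu=0.98$ and $z=1.28$. They attributed these to Kohn anomalies and noted the difficulty of an analytic derivation [10].

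Several ingredients of such a derivation are known. Schulz identified the incommensurate ordering vector in mean-field theory [11], and the local $T=0$ singularities at this vector have been analyzed [12]. Nesting is known to make microscopic scales depend on temperature [13], and Kohn anomalies change the critical exponents in three dimensions [14]. The sum rule, however, involves all momenta and frequencies and so requires global estimates. In this Letter we obtain these estimates and use them to find the phase boundary and the critical laws at all couplings. The results are exact statements about the TPSC equations, whose spin sector is that of Refs. [6,7]. They are not theorems about the Hubbard Hamiltonian itself.

We take an infinite lattice with $\varepsilon_k=-2(\cos k_x+\cos k_y)$ and $0<n<1$. We write $f=n/2$ and $\int_q=\int d^2q/(2\pi)^2$. The noninteracting chemical potential at $T=0$ is $\mu=-2m$, with $0<m<2$. With $D=\varepsilon_{k+q}-\varepsilon_k$, the equations are

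$$
\chi_T(q,i\Omega)=\int_k\frac{n_F(\varepsilon_k)-n_F(\varepsilon_{k+q})}{D-i\Omega},\qquad
\chi_{sp}=\frac{2\chi_T}{1-U_{sp}\chi_T},
$$

$$
T\sum_\Omega\int_q\chi_{sp}=n-2\langle n_\uparrow n_\downarrow\rangle,\qquad
U_{sp}=\frac{U\langle n_\uparrow n_\downarrow\rangle}{f^2}. \tag{1}
$$

Since $T\sum_\Omega\int_q\chi_T=f(1-f)$, they reduce to

$$
\frac1{U_{sp}}=\frac1U+Y_T(U_{sp}),\qquad
Y_T(u)=\frac{T}{f^2}\sum_\Omega\int_q\frac{\chi_T^2}{1-u\chi_T}. \tag{2}
$$

Let $X_T=\max_q\chi_T(q,0)$. For $T>0$ the maximum is smooth, so $Y_T(u)$ increases to infinity as $u\to1/X_T$. Equation (2) therefore has exactly one solution in $(0,1/X_T)$. The subscript in $\chi_0$ and $Y_0$ means $T=0$, where $T\sum_\Omega$ becomes $\int d\Omega/2\pi$.

Two standard facts will be used. The first is Maldague's identity [15],

$$
\chi_T=\int\frac{dy}{4\cosh^2(y/2)}\;\chi_0\Big|_{m'=m_T+Ty/2},\qquad m_T=m+O(T^2). \tag{3}
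$$

Values of $m'$ at a fixed distance from $m$ carry exponentially small weight. For the second, note that $\chi_T(q,i\Omega)/\chi_T(q,0)$ is an average of $D^2/(D^2+\Omega^2)$, which is concave in $D^2$. The f-sum rule gives $\int_k[n_F(\varepsilon_k)-n_F(\varepsilon_{k+q})]D\le4K<4$, where $K=-\int_k\varepsilon_kn_F\le8/\pi^2$. By Jensen's inequality,

$$
0\le\chi_T(q,i\Omega)\le\big[\chi_T(q,0)^{-1}+\Omega^2/4\big]^{-1}. \tag{4}
$$

Below, $M$ is the arithmetic-geometric mean, and $A_+^p$ means $A^p$ for $A>0$ and zero otherwise. The sign $\simeq$ means that the ratio tends to one. Positive constants $c,C$ may depend on $m$ unless stated otherwise.

We begin with the static Lindhard function. Put $c_j=\cos(q_j/2)$, $s_j=\sin(q_j/2)$ and $e_{1,2}=c_y\pm c_x$. By symmetry we may take $0\le c_x\le c_y$.

**(I)** *For all $q$ and $0<m<2$,*

$$
\chi_0(q,0)\le X(m)\equiv\frac1{4\pi}\int_0^1\frac{P\big((1-m^2/2)s\big)\,ds}{\sqrt s\,[1-(1-m^2)s^2]}, \tag{5}
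$$

*where $P(z)=1/M\big(1,\sqrt{(1-z)/2}\big)={}_2F_1\big(\tfrac12,\tfrac12;1;\tfrac{1+z}2\big)$. The function $X$ decreases with $m$. For $m\le1$, equality holds exactly at Schulz's vector $Q=(\pi,2\arccos m)$ and its symmetry images, and*

$$
X-\chi_0(q,0)\ge c_0\big(|e_1^2-m^2|+|e_2^2-m^2|\big) \tag{6}
$$

*with $c_0>0$ independent of $m$.*

To prove this, write the difference quotient in $\chi_0(q,0)$ as $\frac12\int_{-1}^1dv\,\delta(\mu-\varepsilon_v)$, where

$$
\varepsilon_v=\tfrac{1-v}2\varepsilon_k+\tfrac{1+v}2\varepsilon_{k+q}
=-2\sum_j(c_j\cos p_j-vs_j\sin p_j),\qquad p=k+q/2. \tag{7}
$$

This is a band with hoppings $a=(v^2+wc_x^2)^{1/2}$ and $b=(v^2+wc_y^2)^{1/2}$, where $w=1-v^2$. The quantity $-\varepsilon_v/2$ is the projection of a two-step planar random walk with step lengths $a$ and $b$. The squared length $y$ of the walk has density $\pi^{-1}(-R)_+^{-1/2}$, where

$$
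R=[y-(a+b)^2][y-(a-b)^2]=(y-we_1^2)(y-we_2^2)-4yv^2 .
$$

Hence

$$
\chi_0(q,0)=\frac1{2\pi^2}\int_0^1dv\int dy\,(y-m^2)_+^{-1/2}(-R)_+^{-1/2}. \tag{8}
$$

We regard this as a function of all $e_1\ge e_2\ge0$, and use a different change of variables on each side of $e_1=m$.

For $e_1\le m$, set $y=w\eta$ and $\tau=v/\sqrt w$. Then $\tau^2$ runs from $\tau_-^2=(\eta-e_1^2)(\eta-e_2^2)/4\eta$ to $\tau_+^2=\eta/m^2-1$. With $\tau^2=\tau_-^2\cos^2\phi+\tau_+^2\sin^2\phi$,

$$
\chi_0(q,0)=\frac1{4\pi^2m}\int_{\eta>m^2,\ \tau_-<\tau_+}\frac{d\eta}{\sqrt\eta}\int_0^{\pi/2}\frac{d\phi}{\tau(1+\tau^2)}. \tag{9}
$$

Raising either $e_i$ lowers $\tau_-$, which enlarges both the integrand and the domain. For $m\le1$ and $2m^2<\eta<3m^2$ we have $\tau_-^2<1<\tau_+^2<2$ and $-\partial\tau_-^2/\partial e_i^2\ge1/8$. This interval alone makes $\chi_0$ increase with $e_i^2$ at a rate bounded below by an absolute constant.

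For $e_1\ge m$ we have $(a+b)^2\ge4v^2+we_1^2\ge m^2$. The $y$ integral in Eq. (8) then runs between the two largest roots of the cubic $(y-m^2)R$. Such a complete elliptic integral equals the integral from $-\infty$ to the smallest root, so

$$
\chi_0(q,0)=\frac1{2\pi^2}\int_{-\infty}^{m^2}\frac{J(y)\,dy}{\sqrt{m^2-y}},\qquad J(y)=\int_0^1R_+^{-1/2}\,dv. \tag{10}
$$

For $y<0$, $J$ plainly decreases with each $e_i^2$. On $-2<y<-1$ the rate is bounded below by an absolute constant, since $e_i\le2$.

For $0<y<m^2$, $R$ is a convex quadratic in $v^2$ that is negative at $v=1$. Thus $J=0$ unless $y<e_2^2$. In that case $R$ has roots $v_1<1<v_2$, and $J=\pi/[2e_1e_2M(v_2+v_1,v_2-v_1)]$. Reading off the sum and product of the roots gives

$$
J=\frac{\pi}{2M\big(\sqrt{4y+(\beta+\alpha)^2},\ \sqrt{4y+(\beta-\alpha)^2}\big)},
$$

with $\alpha=e_1\sqrt{e_2^2-y}$ and $\beta=e_2\sqrt{e_1^2-y}$. Here $\beta\ge\alpha$ and $\partial\beta/\partial e_1>e_2>\partial\alpha/\partial e_1>0$. Therefore $J$ decreases with $e_1$. It also decreases along the line $e_1=e_2$, where $\beta=\alpha$.

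Now start from any $q$. If $e_1>m$, lower it to $\max(e_2,m)$. If $e_2>m$, lower both variables together to $m$. Finally raise to $m$ any variable that lies below it. Every step increases $\chi_0$, and the rates found above give Eq. (6).

At the endpoint $e_1=e_2=m$ we have $a=v$ and $b^2=m^2+(1-m^2)v^2$. Equation (8) becomes $\int_0^1dv\,P(z)/(4\pi\sqrt{ab})$ with $z=(a^2+b^2-m^2)/2ab$. The substitution $s=a/b$ gives Eq. (5), whose integrand decreases with $m$. This proves (I).

We next solve Eq. (2) at low temperature. Let $\delta=1/U_{sp}-X_T$. As in Ref. [10], the correlation length and spin fluctuation frequency are defined at the thermal maximum $Q_T$ near $Q$ by

$$
\xi^2=-\frac{\partial^2_{q_x}\chi_T}{2\delta},\qquad
\omega_{sf}=\frac{\delta}{\partial_\Omega\,\mathrm{Im}\,\chi_T(Q_T,\Omega+i0)|_{\Omega=0}} .
$$

Let $-B$ be the right derivative of Eq. (10) with respect to $e_1$ at $e_1=e_2=m$. By Eq. (6), $B>0$.

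**(II)** *Let $0<m<1$ and $\ell=\ln(1/T)$. The behavior as $T\to0$ is decided by the finite number*

$$
\Delta=X-Y_0(1/X)-1/U. \tag{11}
$$

*If $\Delta<0$, then $\chi_{sp}(q,i\Omega)$ stays uniformly bounded. If $\Delta=0$, then*

$$
\chi_{sp}(Q_T,0)\simeq\frac{4X^2}{BT\ell},\qquad
\xi\simeq\frac1{T\sqrt\ell},\qquad
\omega_{sf}\simeq2\pi\sqrt{2m}\,B\,(T\ell)^{3/2}. \tag{12}
$$

*If $\Delta>0$, then*

$$
\ln\xi\simeq\frac{\pi Bf^2\sqrt{1-m^2}}{4X^3}\,\frac{\Delta}{T^2}. \tag{13}
$$

We first show that $\Delta$ is finite. Inserting Eq. (4) and integrating over $\Omega$ gives, with $\chi=\chi_0(q,0)$,

$$
f^2Y_0(1/X)\le\int_q\chi^{3/2}\sqrt{\frac X{X-\chi}}\le\int_q\Big[\chi^{3/2}+\frac{\chi^2}{\sqrt{X-\chi}}\Big]\le C. \tag{14}
$$

For the last step, $\chi\le\frac12\int_k|\varepsilon_k-\mu|^{-1/2}|\varepsilon_{k+q}-\mu|^{-1/2}$. The density of states has only a logarithmic singularity, so Young's inequality bounds $\int_q\chi^6$ uniformly in $m$. Equation (6) bounds $\int_q(X-\chi)^{-3/4}$, because $\int_0^2e_1\,de_1|e_1^2-m^2|^{-3/4}$ is bounded. Hölder's inequality then gives Eq. (14), with $C$ uniform as $m\to0$.

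Equations (3) and (5) give $\limsup X_T\le X$. By Eq. (4) and dominated convergence, $Y_T(u)\to Y_0(u)$ for $u<1/X$. Suppose that some $u$ satisfies

$$
uX<1,\qquad 1/u<1/U+Y_0(u). \tag{15}
$$

Then $U_{sp}<u$ at low $T$, and $\chi_{sp}$ is bounded. This implication holds for all $0<m<2$. If $\Delta<0$, any $u$ slightly below $1/X$ satisfies Eq. (15), which proves the first case.

The other two cases require the thermal shape of the peak. If $c_x$ is allowed either sign, $(e_1,e_2)$ are smooth coordinates near $Q$, with $d^2e=\frac12\sqrt{1-m^2}\,d^2q$. By Eq. (7), $\chi_0(q,0)$ is a density of states in the three variables $(v,p_x,p_y)$. Near the energy $-2m$ its only critical points are $v=p_y=0$, $p_x=0,\pi$, with energies $-2e_1$ and $-2e_2$. At $Q$ they are nondegenerate saddles with quadratic form $mp_y^2\pm2v\,\delta p_x$. The Morse lemma gives the usual van Hove form

$$
\chi_0(q,0)\big|_{m'}=h_0-\sum_{i=1,2}h_i\,(m'-e_i)_+^{1/2}. \tag{16}
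$$

The functions $h_0,h_1,h_2$ are smooth in $(e_1,e_2,m')$. At $e_1=e_2=m'=m$ they satisfy $h_0=X$, $\partial h_0/\partial e_i=-B$ and $h_1=h_2=h\equiv1/(2\pi\sqrt{2m})$.

Put $\theta=T/2$ and $e_i=m_T+\theta(z_0+\zeta_i)$, with $z_0=\frac12\ln(\pi h^2/4B^2\theta)$. The average of $(y-z)_+^{1/2}$ with the weight in Eq. (3) is asymptotic to $(\sqrt\pi/2)\exp(-z)$ for large $z$. It follows that

$$
\frac{X-\chi_T(q,0)}{B\theta}-2z_0\ \longrightarrow\ \sum_i\big[\zeta_i+\exp(-\zeta_i)\big], \tag{17}
$$

together with two derivatives, on bounded sets of $\zeta$. The right side has a single nondegenerate minimum, at $\zeta=0$.

No other peak competes with this one. In a small fixed neighborhood of $Q$, Eq. (16) expresses $\partial\chi_T/\partial e_i$ as a term close to $-B$ plus the average of $\frac12h_i(m'-e_i)_+^{-1/2}$. This average exceeds $2B$ for $\zeta_i\le-1$ and is below $B/2$ for $\zeta_i\ge1$. Outside the four symmetry-related neighborhoods, Eq. (6) gives a fixed gap. Thus

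$$
X-X_T=\tfrac12BT\ell+O(T),\qquad
-\frac{\partial^2\chi_T}{\partial e_i\partial e_j}\Big|_{Q_T}=\frac{2B}T\big[\delta_{ij}+o(1)\big],
$$

$$
X_T-\chi_T(q,0)\ge c\min\big(|q-Q_T|^2/T,\ |q-Q_T|\big), \tag{18}
$$

where the nearest image of $Q_T$ is meant. In particular $\xi^2\simeq B/(2T\delta)$.

The Landau damping comes from the same two points. At $T=0$ its slope is $\pi\int_k\delta(\varepsilon_k+2m')\delta(D)$. On the curves $D=0$, the energy has minima $-2e_i+mp_y^2+\cdots$, at which $|\partial D/\partial p_x|\simeq4$. The slope is therefore asymptotic to $(h/8)\sum_i(e_i-m')_+^{-1/2}$. At $Q_T$ we have $e_i-m\simeq T\ell/4\gg T$, so its thermal average is asymptotic to $h/(2\sqrt{T\ell})$.

For $\Delta=0$ it remains to show that the thermal shift of $U_{sp}$ is smaller than $T\ell$. Let $r$ be the distance from $q$ to the nearest image of $Q$. Averaging Eq. (6) and using Eq. (4) gives

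$$
X-\chi_T(q,i\Omega)\ge c\,[r+\min(\Omega^2,1)]
$$

for all small $T\ge0$. The summand of $Y_T(1/X)$ decreases with $|\Omega|$. Replacing the sum by an integral therefore costs at most $CT\int_qr^{-1}=O(T)$.

We must also replace $\chi_T$ by $\chi_0$. The Fermi curve is centrally symmetric and has positive curvature. For $q\ne0$, a double zero of $D$ on it requires $k+q\equiv-k$, where the two touching curves bend oppositely. The zeros of $D/|q|$ thus have order at most two, and they are simple as $q\to0$. By compactness, the part of the curve with $|D|<\eta$ has length at most $C(\eta/|q|)^{1/2}$. Consequently

$$
|\partial_\mu\chi_0(q,i\Omega)|\le C\oint\frac{dl}{|D-i\Omega|}\le\frac C{\sqrt{|q||\Omega|}} .
$$

By Eq. (3), the replacement costs at most

$$
CT\int d\Omega\int_q\frac{(|q||\Omega|)^{-1/2}}{(1+\Omega^2)\,[r+\min(\Omega^2,1)]^2}=O(T),
$$

because the $q$ integral near $Q$ produces only a factor $\ln(1/|\Omega|)$. Hence $Y_T(1/X)=Y_0(1/X)+O(T)$.

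The function $s-Y_T(1/s)$ has slope at least one, so Eq. (2) with $\Delta=0$ gives $1/U_{sp}=X+O(T)$. Then $\delta\simeq BT\ell/2$ and $\chi_{sp}(Q_T,0)\simeq2X^2/\delta$. Equation (12) follows.

For $\Delta>0$, the second inequality in Eq. (15) is reversed for every $u<1/X$, so $U_{sp}\to1/X$. By Eqs. (4) and (18), the terms with $\Omega\ne0$ in $Y_T(U_{sp})$ sum to at most $C/|q-Q_T|$ at each $q$. This bound is uniformly integrable, so their total tends to $Y_0(1/X)$. The $\Omega=0$ term must then tend to $\Delta$, as in the condensation of the spherical model [16]. In this term, momenta with $|q-Q_T|>\epsilon T$ contribute $O(T)$ for any fixed $\epsilon>0$. Integrating over the four quadratic peaks of Eq. (18) gives

$$
\Delta\simeq\frac{2X^3T^2\ln(T/\delta)}{\pi Bf^2\sqrt{1-m^2}} .
$$

With $\xi^2\simeq B/(2T\delta)$ this is Eq. (13), and (II) is proved.

Equation (12) gives $\gamma=\nu=1$ and $z=3/2$. The amplitude of $\xi$ is the same along the whole boundary. The logarithms lower the apparent temperature exponents of $\chi_{sp}$, $\xi$ and $\omega_{sf}$ below $1$, $1$ and $3/2$. The values $0.92$, $0.98$ and $1.26$ fitted in Ref. [10] all deviate in this direction, although our proof does not cover the feedback included there. Equation (18) also shows that temperature lowers the peak by an amount of order $T\ln(1/T)$. A system that looks noncritical at one low temperature can therefore still have $\Delta>0$.

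We now locate the boundary in doping.

**(III)** *The spin susceptibility stays bounded as $T\to0$ for all $x\ge0.25$ if $U\le4$, for all $x\ge0.35$ if $U\le8$, and for all $x\ge1/2$ at any $U\le\infty$. As $U\to0$, the critical and noncritical regions are separated at*

$$
x_c=\frac{32}{\pi\sqrt U}\,\exp\Big(-\frac{2\pi}{\sqrt U}\Big)\,\big[1+O(\sqrt U)\big]. \tag{19}
$$

The first part is a quantitative form of Kanamori screening [17]. Fix $u<\min(U,1/X)$. By convexity, $\int_q\chi_0/(1-u\chi_0)$ can only decrease when $\chi_0$ is replaced by its momentum average. In imaginary time this average is a positive superposition of exponentials, with total weight $S=f(1-f)$ and first moment $K$. Jensen's inequality bounds it below by $S\exp(-K|\tau|/S)$. Each term of the geometric series is a convolution of positive functions, so

$$
\int\frac{d\Omega}{2\pi}\int_q\frac{\chi_0}{1-u\chi_0}\ge\frac S{\sqrt{1-2uS^2/K}} .
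$$

Put $\lambda=u/U$. Equation (15) holds if the right side exceeds $f(1-f\lambda)$, that is, if

$$
\frac Kf<W(f)\equiv\frac{2u(1-f)^2(1-f\lambda)^2}{(1-\lambda)(2-f-f\lambda)}. \tag{20}
$$

The remaining estimates involve only elementary functions. The Taylor coefficients of $P$ are positive, with $P(0)=1.18034\ldots$ and $P'(0)=0.26967\ldots$. Let $z_1=1-m^2/2$. Then $P(z_1s)\le p_0+p_1s+p_2s^2$ for $m<1$ and $0\le s\le1$, where $p_0=P(0)$, $p_1=z_1P'(0)$ and $p_0+p_1+p_2=P(z_1)=1/M(1,m/2)$. With $\kappa=(1-m^2)^{1/4}$, Eq. (5) gives $4\pi X\le\sum_jp_jI_j$, where

$$
I_0=\frac{\operatorname{artanh}\kappa+\arctan\kappa}{\kappa},\qquad
I_1=\frac{\operatorname{artanh}\kappa-\arctan\kappa}{\kappa^3},\qquad
I_2=\frac{I_0-2}{\kappa^4}.
$$

The density of states obeys $1\le2\pi^2\rho(\varepsilon)/\ln(16/|\varepsilon|)\le1+\varepsilon^2/64$ [18]. Integration gives, with $L=\ln(8/m)$,

$$
x(m)\le\frac{2m}{\pi^2}\Big[L+1+\frac{m^2}{48}\big(L+\tfrac13\big)\Big],\qquad
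K(m)\le\frac8{\pi^2}\Big[1-\frac{m^2}8\big(L+\tfrac12\big)\Big].
$$

Substituting three values $m=m_0$ in these formulas gives the following table. The columns $u$ and $\sigma$ are our choices.

| $U$ | $x_0$ | $m_0$ | $I_0,\ I_1,\ I_2$ | $P(z_1)$ | $4\pi X\le$ | $x\le$ | $K\le$ | $u$ | $\sigma$ |
|---|---|---|---|---|---|---|---|---|---|
| 4 | 0.25 | 0.28 | 3.131, 1.613, 1.227 | 2.142 | 4.98 | 0.248 | 0.781 | 2.5 | 5 |
| 8 | 0.35 | 0.44 | 2.708, 1.233, 0.878 | 1.861 | 3.89 | 0.349 | 0.744 | 3.2 | 5 |
| $\infty$ | 0.50 | $1/\sqrt2$ | 2.287, 0.883, 0.575 | 1.575 | 3.00 | 0.496 | 0.6624 | 4.16 | 5.4 |

In each row $x\ge x_0$ implies $m>m_0$, and hence $uX(m)<1$. Next, $dK/df=|\mu|$ is convex in $f$, because $\rho$ increases toward the band center. Thus $K/f$ is convex, and it equals 4 at $f=0$. The table then gives $K/f\le4-\sigma f$ for all $f\le f_0=(1-x_0)/2$.

In the first two rows, $(4-5f)/W$ increases with $f$. Indeed, its logarithmic derivative is at least $3/[2(1-f)]-5/(4-5f)$, which is nonnegative for $f\le0.4$. It suffices to check Eq. (20) at $f_0$, where $4-5f_0=2.125$ and $2.375$, while $W>2.19$ and $W>2.38$, respectively.

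In the last row, $4-5.4f<W$ is equivalent to $0.32-1.84f+2.92f^2>0$, and this quadratic has negative discriminant. Lowering $U$ only helps in Eq. (15), so the first part of (III) follows. The 50% bound uses only $\langle n_\uparrow n_\downarrow\rangle\ge0$, and is therefore independent of the ansatz for $U_{sp}$ in Eq. (1).

For weak coupling, put $y=1-z_1s\ge m^2/2$ in Eq. (5). For small $y$, the square bracket is $2y+O(y^2)$ and $P=\pi^{-1}\ln(32/y)[1+O(y)]$. Hence $X=L^2/4\pi^2+O(1)$. By the uniform bound (14), $\Delta=L^2/4\pi^2-1/U+O(1)$, so its sign can change only at $L=2\pi/\sqrt U+O(\sqrt U)$. Inserting this in $x=(2m/\pi^2)(L+1)[1+O(m^2)]$ proves Eq. (19). The exponential scale is familiar from mean-field theory [11,19]. Equation (14) shows that the fluctuations leave even its prefactor unchanged.

Finally we turn to the scattering rate $\Gamma=-\mathrm{Im}\,\Sigma$ in the noncritical phase, at $T=0$ and finite $U$. Consider a self-energy obtained by convolving $G^0$ with $\sum_jA_j\chi_0/(1-u_j\chi_0)$. The standard TPSC expression [20] has $A_j=(3UU_{sp}/4,\ UU_{ch}/4)$ and $u_j=(U_{sp},-U_{ch})$, where $U_{ch}>0$ is fixed by the charge sum rule. To include possible collective modes, we use the averaged rate $\bar\Gamma(\omega)=(3/\omega)\int_0^\omega\Gamma\,d\omega'$, which leaves a pure $\omega^2$ law unchanged.

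**(IV)** *Let $g(q)=\sum_jA_j[1-u_j\chi_0(q,0)]^{-2}$. At every point $k$ of the noninteracting Fermi curve,*

$$
\bar\Gamma(k,\omega)=\left[\frac{2g(0)+g(2k)}{128\pi^3m\,(1-\cos k_x\cos k_y)}+o(1)\right]\omega^2\ln\frac1\omega . \tag{21}
$$

The logarithm is well known for the 2D Fermi gas [21]. We adapt that phase space argument to obtain the lattice coefficient, including umklapp scattering.

Each channel has spectral weight $O(\omega)$ below frequency $\omega$, because its static response is bounded. Transfers with $|q|<\Lambda\omega$ therefore contribute only $O(\omega^2)$ for fixed $\Lambda$.

For the other transfers, $\chi_0(q,\Omega+i0)$ is uniformly close to $\chi_0(q,0)$ when $\Lambda$ is large. At small $q$ the difference is $O(\Omega/|q|)$, since $D/|q|$ has simple zeros on the curves $\varepsilon_v=\mu$. For $q$ away from zero, $D$ has no critical point of value zero in the Fermi sea, and has zeros of order at most two on its boundary. Thus $\mathrm{Im}\,\chi_0$ and its Kramers-Kronig transform are uniformly Hölder continuous near $\Omega=0$. To logarithmic accuracy we may therefore evaluate

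$$
\pi\int_{k_2}\int_{k_3}g(k-k_3)\,\delta(\omega+E_2-E_3-E_4),\qquad E_2<0<E_3,E_4,
$$

where $E_i=\varepsilon_{k_i}-\mu$ and $k_4=k+k_2-k_3$.

The integrals over $E_2$ and $E_3$ give a factor $\omega^2/2$. The integrals along the Fermi curve are bounded unless the velocities at $k_2,k_3,k_4$ are collinear. This happens at $(k_2,k_3,k_4)=(k,k,k)$, $(-k,k,-k)$ and $(-k,-k,k)$. It also happens at umklapp points with $k_3=k_4=-k_2$ and $k\equiv3k_3$.

At the umklapp points the Hessian of $E_4$ is definite, and no logarithm arises. The first three points are saddles. In arc length coordinates, each is equivalent by a linear map of unit Jacobian to $E_4=v_FC_F\,l_3(l_3-l_2)$, where $v_F$ and $C_F$ are the speed and curvature at $k$. With the measure $dl_2\,dl_3/v_F^2$, each contributes $2\ln(1/\omega)/(v_F^3C_F)$. Their momentum transfers are $0$, $0$ and $2k$, and $v_F^3C_F=8m(1-\cos k_x\cos k_y)$. This gives Eq. (21).

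For standard TPSC the coefficient is positive, so the rate is never purely quadratic. Kyung's self-energy [6] has $A_j=U^2(3/2,1/2,-2)$ and $u_j=(U_{sp},-U_{ch},0)$, plus a full particle-particle ladder that contributes a nonnegative rate. For that expression Eq. (21) is a lower bound. It excludes a pure $\omega^2$ law whenever the coefficient is positive, for example when $U_{sp}\chi_0>1-\sqrt3/2\approx0.134$ at $q=0$ and $q=2k$.

These results have limits. The dopings in (III) are sufficient conditions, and they neither confirm nor exclude the finite temperature estimates of Ref. [7]. The exact boundary $\Delta=0$ gives at most one critical $U$ for each doping, but we have not proved that it is monotonic in doping. TPSC is also known to lose accuracy at large $U$ and deep inside the critical region [9]. In particular, the $T^{-2}$ law (13), which replaces the form $\ln\xi\propto1/T$ used in Refs. [7,8], should be read as a property of the approximation. In the model itself, spin correlations obey a power-law upper bound with an exponent proportional to $T$ [22].

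In summary, we have determined the global maximum of the square-lattice Lindhard function and used it to solve the sum-rule equations at low temperature. Critical spin fluctuations disappear exactly when $1/U>X-Y_0(1/X)$. This requires exponentially small doping at weak coupling and never more than 50% doping. On the boundary, $\chi_{sp}\propto1/[T\ln(1/T)]$, $\xi\simeq1/[T\sqrt{\ln(1/T)}]$ and $\omega_{sf}\propto[T\ln(1/T)]^{3/2}$. Beyond it, the particle-hole scattering rate follows Eq. (21).

---

[1] P. W. Anderson, Science **235**, 1196 (1987).

[2] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

[3] H. Xu, H. Shi, E. Vitali, M. Qin, and S. Zhang, arXiv:2112.02187.

[4] F. Šimkovic, R. Rossi, A. Georges, and M. Ferrero, Science **385**, eade9194 (2024).

[5] Y. M. Vilk, L. Chen, and A.-M. S. Tremblay, Phys. Rev. B **49**, 13267 (1994); Y. M. Vilk and A.-M. S. Tremblay, J. Phys. I (France) **7**, 1309 (1997).

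[6] B. Kyung, arXiv:cond-mat/9802113.

[7] B. Kyung, arXiv:cond-mat/9802129.

[8] D. Bergeron, V. Hankevych, B. Kyung, and A.-M. S. Tremblay, arXiv:1101.4037; see also S. Roy and A.-M. S. Tremblay, Europhys. Lett. **84**, 37013 (2008).

[9] Y. M. Vilk, arXiv:2610.12339.

[10] J. Leblanc and A.-M. S. Tremblay, arXiv:2608.05988.

[11] H. J. Schulz, Phys. Rev. Lett. **64**, 1445 (1990).

[12] T. Holder and W. Metzner, Phys. Rev. B **90**, 161106 (2014); J. Sýkora and W. Metzner, arXiv:2104.11382.

[13] A.-M. Daré, Y. M. Vilk, and A.-M. S. Tremblay, Phys. Rev. B **53**, 14236 (1996); D. Bergeron, D. Chowdhury, M. Punk, S. Sachdev, and A.-M. S. Tremblay, Phys. Rev. B **86**, 155123 (2012).

[14] T. Schäfer, A. A. Katanin, K. Held, and A. Toschi, Phys. Rev. Lett. **119**, 046402 (2017); see also arXiv:2409.04308.

[15] P. F. Maldague, Surf. Sci. **73**, 296 (1978).

[16] T. H. Berlin and M. Kac, Phys. Rev. **86**, 821 (1952).

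[17] J. Kanamori, Prog. Theor. Phys. **30**, 275 (1963).

[18] NIST Digital Library of Mathematical Functions, Sec. 19.9(i), applied to $\rho(\varepsilon)=1/[4\pi M(1,|\varepsilon|/4)]$.

[19] J. E. Hirsch, Phys. Rev. B **31**, 4403 (1985).

[20] S. Moukouri *et al.*, Phys. Rev. B **61**, 7887 (2000).

[21] C. Hodges, H. Smith, and J. W. Wilkins, Phys. Rev. B **4**, 302 (1971); A. V. Chubukov and D. L. Maslov, Phys. Rev. B **68**, 155113 (2003).

[22] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).
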